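# A short proof that point-convergent Morse boundary components are boundaries of their stabilisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karrer, Miraftab and Zbinden proved that a non-singleton component of the Morse boundary of a finitely generated group is the relative Morse boundary of its stabiliser, provided that its orbit is point-convergent. We give a short proof from the definitions. Both inclusions come from one convergence lemma, applied once to the vertices of a Morse ray and once to their inverses.

## 1. Introduction

Let $G$ be a finitely generated group with Morse boundary $\partial_*G$. For $H\le G$, the *relative Morse boundary* $(\partial_*H,G)$ consists of the classes of Morse rays that lie in a bounded neighbourhood of $H$. A family of subsets of $\partial_*G$ is *point-convergent* if, for every sequence $(A_n)$ of distinct members, at most one point is the limit of a sequence $x_n\in A_n$.

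**Theorem.** *Let $C\subset\partial_*G$ be a closed set with at least two points, and let $H\le G$ be its stabiliser. If $\{gC:g\in G\}$ is point-convergent, then $(\partial_*H,G)=C$.*

Connected components are closed, so this contains the main theorem of Karrer, Miraftab and Zbinden [KMZ, Theorem 1.1], in which $C$ is a non-singleton component.

### Previous work

The only proof I know for arbitrary finitely generated groups is that of [KMZ]. It introduces feasible pairs, cores and anti-cores, each depending on a Morse gauge, and relates them in five lemmas and a proposition. It also uses the following results:

- any two boundary points are joined by a Morse line [Cor];
- an ideal triangle with two Morse sides is slim and has a Morse third side [CCM, Lemma 2.3];
- two lemmas of Zbinden, the second of which constructs Morse rays through prescribed balls [Zbi, Lemmas 2.8(ix) and 2.27].

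Cordes, Karrer and Ruane [CKR] recently obtained the conclusion for Morse accessible groups. They invoke [KMZ] to extend it to groups quasi-isometric to these.

For hyperbolic and relatively hyperbolic groups, there are related results on null families by Mj [Mj, Proposition 2.3] and by Haïssinsky, Paoluzzi and Walsh [HPW, Proposition 2.4]. The use of a conical limit point to force finitely many translates, as in Case 1 below, appears in [HPW].

### What is new

The contribution is the proof. We show that a Morse ray $\gamma$ ends in $C$ if and only if there are only finitely many distinct sets $\gamma(n)^{-1}C$. The latter condition just says that $\gamma$ stays near $H$.

Both implications follow from Lemma 1, by exchanging $\gamma(n)$ and $\gamma(n)^{-1}$. The statement of Lemma 1 is due to Liu [Liu, Key Lemma], extending work of Murray [Mur] on CAT(0) spaces. Liu proves it after developing the theory of Morse triangles. We prove it directly, by showing that a certain concatenation of two geodesics is geodesic up to an additive constant.

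The resulting proof uses no cores, anti-cores or hulls, and none of the results listed above. Beyond the definition of $\partial_*G$ with its $G$-action, nothing is quoted from the literature.

## 2. Definitions

Let $X$ be the Cayley graph of $G$ for a finite generating set, and write $|x|=d(1,x)$. Paths are parametrised by arc length, starting at time $0$. A *ray* is a geodesic ray starting at $1$. Two paths with the same domain are *$r$-close* if $d(c(t),c'(t))\le r$ for all $t$.

We write $c_n\to c$ if, for each $T$, the paths $c_n$ and $c$ agree on $[0,T]$ for all large $n$. Since $X$ is locally finite, any sequence of rays has a subsequence converging to a ray. So does any sequence of geodesics from $1$ whose lengths tend to infinity.

A *$(q,Q)$-quasi-geodesic* is a map $\sigma$ from an interval to $X$, not necessarily continuous, such that
$$|s-t|/q-Q\le d(\sigma(s),\sigma(t))\le q|s-t|+Q .$$
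A *gauge* is a function $N:[1,\infty)\times[0,\infty)\to[0,\infty)$ that is increasing, and continuous in the second variable. A path $c$ is *$N$-Morse* if, for all $s\le t$, every $(q,Q)$-quasi-geodesic with endpoints $c(s)$ and $c(t)$ lies within $N(q,Q)$ of $c[s,t]$. This is the definition in [KMZ], applied to arbitrary paths. Subpaths, reversals, translates and limits of $N$-Morse paths are clearly $N$-Morse.

The *Morse boundary* $\partial_*G$ is the set of classes $[\rho]$ of Morse rays, modulo finite Hausdorff distance. The point $g[\rho]$ is the class of a Morse ray at finite Hausdorff distance from $g\rho$. The topology is the direct limit of the spaces of classes of $N$-Morse rays. In each of these spaces, a basic neighbourhood of $[\rho]$ consists of the classes of rays that stay within a constant $\delta_N$ of $\rho$ up to a given time [Cor]. We use only the following immediate consequence.

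**(T)** *If the rays $\rho_n$ are all $N$-Morse and $\rho_n\to\rho$, then $[\rho_n]\to[\rho]$ in $\partial_*G$.*

## 3. Proof of the theorem

**Lemma 1.** *Let $\alpha_n$ be $N$-Morse geodesics from $1$ to $g_n\in G$. Let $\alpha_n'$ be the geodesic from $1$ to $g_n^{-1}$ obtained by reversing $g_n^{-1}\alpha_n$. Suppose that $\alpha_n\to\alpha$ and $\alpha_n'\to\alpha'$, where $\alpha$ and $\alpha'$ are rays. Then $g_n\eta\to[\alpha]$ for every $\eta\in\partial_*G$ other than $[\alpha']$.*

We prove this in Section 4. Its hypotheses are symmetric under exchanging $(g_n,\alpha_n,\alpha)$ with $(g_n^{-1},\alpha_n',\alpha')$.

*Proof of the Theorem.* Let $\gamma$ be a Morse ray, and put
$$\xi=[\gamma],\qquad g_n=\gamma(n),\qquad \mathcal F=\{g_n^{-1}C:n\in\mathbb N\}.$$
We have $g_n^{-1}C=g_m^{-1}C$ exactly when $Hg_n=Hg_m$. Also, $d(g_n,H)$ is the least length of an element of $Hg_n$. Since balls in $G$ are finite, $\xi\in(\partial_*H,G)$ if and only if $\mathcal F$ is finite. It remains to show that $\mathcal F$ is finite if and only if $\xi\in C$.

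Pass to a subsequence along which the sets $g_n^{-1}C$ are all distinct if $\mathcal F$ is infinite, and all equal if $\mathcal F$ is finite. After passing to a further subsequence, the geodesics
$$t\mapsto g_n^{-1}\gamma(n-t)\qquad\text{and}\qquad t\mapsto g_n^{-1}\gamma(n+t)$$
converge to Morse rays. Call their classes $a$ and $b$ respectively. The two limit rays together form a geodesic line, so $a\ne b$.

By (T), we have $g_n^{-1}\xi\to b$. Lemma 1 with $\alpha_n=\gamma|_{[0,n]}$, and its symmetric form, give
$$g_n\eta\to\xi\quad(\eta\ne a),\qquad\qquad g_n^{-1}\eta\to a\quad(\eta\neq\xi).$$

*Case 1: $\mathcal F$ is infinite.* Choose $\eta\in C\setminus\{\xi\}$. If $\xi$ were in $C$, the distinct sets $g_n^{-1}C$ would contain the points $g_n^{-1}\eta\to a$ and $g_n^{-1}\xi\to b$. This contradicts point-convergence, so $\xi\notin C$.

*Case 2: $\mathcal F$ is finite.* The sets $g_n^{-1}C$ all equal one set $C'$, which has at least two points. Choose $\eta\in C'\setminus\{a\}$. Then $g_n\eta\in C$ and $g_n\eta\to\xi$. Since $C$ is closed, $\xi\in C$. ∎

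## 4. Proof of Lemma 1

We need three standard observations, which we prove for completeness. The nearest-point argument in (b) is the one used in [Cor, Lemma 2.3].

**Lemma 2.**

**(a)** *If $c$ is $N$-Morse, then a $(q,Q)$-quasi-geodesic with endpoints within $r$ of $c(s)$ and $c(t)$ lies within $N(q,Q+2r)+r$ of $c[s,t]$. Hence any path $r$-close to $c$ is Morse with gauge $N(q,Q+2r)+2r$.*

**(b)** *A concatenation of two $N$-Morse paths is Morse with gauge $N(3q,Q+1)$.*

**(c)** *Let $c$ be an infinite path from $1$ with $|c(s)|\ge s-E$ for all $s$. Then any ray $\rho$ lying within $D$ of $c$ is $(2D+E)$-close to $c$.*

*Proof.* (a) Redefine the quasi-geodesic at its two endpoints to take the values $c(s)$ and $c(t)$. The result is a $(q,Q+2r)$-quasi-geodesic.

(b) Let $o$ be the point where the two paths are joined. It suffices to consider a $(q,Q)$-quasi-geodesic $\sigma$ with one endpoint on each path. Choose $z$ on $\sigma$ with $d(z,o)\le d(\sigma,o)+1$. For $x$ on $\sigma$ and $y$ on a geodesic $[z,o]$, we have $d(z,y)=d(z,o)-d(y,o)\le d(x,y)+1$. Therefore
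$$d(x,y)\le d(x,z)+d(z,y)\le 3d(x,y)+2.$$
Cut $\sigma$ at $z$. By these inequalities, each half, continued along $[z,o]$, is a $(3q,Q+1)$-quasi-geodesic with both endpoints on one of the two paths. Now apply the Morse property of that path.

(c) Given $t$, choose $s$ with $d(\rho(t),c(s))\le D$. Since $|\rho(t)|=t$ and $s-E\le|c(s)|\le s$, we get $|s-t|\le D+E$. Hence $d(\rho(t),c(t))\le 2D+E$. ∎

*Proof of Lemma 1.* Write $\eta=[\beta]$, and enlarge $N$ so that $\beta$ is $N$-Morse. Let $c_n$ be $\alpha_n$ followed by $g_n\beta$. By (b), all the $c_n$ are $M$-Morse for a single gauge $M$. Put $D=M(1,0)$.

*Step 1: the two pieces of $c_n$ diverge.* Since $[\alpha']\ne[\beta]$, part (c) with $E=0$ shows that $\alpha'$ lies in no bounded neighbourhood of $\beta$. Choose $R$ with
$$d(\alpha'(R),\beta)>N(1,4D)+2D.$$
Discard finitely many $n$, so that $\alpha_n'(R)=\alpha'(R)$ for all $n$. Then no point $\alpha_n'(s)$ with $s\ge R$ is within $2D$ of $\beta$. Otherwise (a), applied to the geodesic $\alpha_n'|_{[0,s]}$, would contradict the choice of $R$. Translating by $g_n$, we see that every point of $\alpha_n$ within $2D$ of $g_n\beta$ is within $R$ of $g_n$.

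*Step 2: $c_n$ is almost geodesic.* Fix $n$. For $m\ge0$, let $\tau_m$ be a geodesic from $1$ to $g_n\beta(m)$. It lies within $D$ of $c_n$. So it is covered by the closed $D$-neighbourhoods of $\alpha_n$ and $g_n\beta$, and it meets both. Being connected, it has a point $z$ in both. By Step 1, $d(z,g_n)\le R+D$, so
$$|g_n\beta(m)|=|z|+d(z,g_n\beta(m))\ge |g_n|+m-2(R+D).$$
Thus $|c_n(s)|\ge s-E$ for all $s$, where $E=2(R+D)$ does not depend on $n$.

*Step 3: passing to the limit.* Let $\rho_n$ be a ray that is a subsequential limit of $\tau_1,\tau_2,\dots$. It lies within $D$ of $c_n$, so it is $(2D+E)$-close to $c_n$ by (c). By (a), the rays $\rho_n$ are Morse with a common gauge. Also $[\rho_n]=g_n\eta$, since $c_n$ ends with $g_n\beta$.

Every subsequence of $(\rho_n)$ has a further subsequence converging to a ray $\rho$. Since $c_n\to\alpha$, the ray $\rho$ is $(2D+E)$-close to $\alpha$, so $[\rho]=[\alpha]$. By (T), every subsequence of $(g_n\eta)$ therefore has a further subsequence converging to $[\alpha]$. In any topological space, this implies $g_n\eta\to[\alpha]$. ∎
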